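\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\title{Asphericity of Manin--Schechtman arrangements}
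\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a very generic Manin--Schechtman arrangement $\Bc(n,k)$ is $K(\pi,1)$ if and only if $k=1$, $n-k\le2$, or $(n,k)=(5,2)$. This settles the case left open by Saito and Yamagata. For all other pairs, the $p$-th homotopy group of the complement is infinitely generated for every $p\ge3$, and also for $p=2$ when $k\ge3$. For $k\le3$ we classify the $K(\pi,1)$ Manin--Schechtman arrangements without assuming very genericity. Exactly two more occur, each consisting of fifteen planes.
\end{abstract}
\maketitle

\section{Introduction}
A complex hyperplane arrangement $\Ac$ is called $K(\pi,1)$ if its complement $M(\Ac)$ is aspherical. No general method for deciding this property is known. It holds for braid arrangements \cite{FN62}, complexified simplicial arrangements \cite{Del72}, supersolvable arrangements \cite{Ter86} and complex reflection arrangements \cite{Bes15}. Falk \cite{Fal95} gave a sufficient condition for real arrangements of rank three. The property fails for generic arrangements \cite{Hat75} and in the presence of a simple triangle \cite{FR87}. Further obstructions were found recently by Yoshinaga \cite{Yos24} and M\"ucksch \cite{Muc26}.

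This paper concerns the arrangements $\Bc(n,k,\Ac^0)$ of Manin and Schechtman \cite{MS89}, whose complements parametrize the parallel translates in general position of a generic arrangement $\Ac^0$ of $n$ hyperplanes in $\Cb^k$. Their intersection lattice is constant on a Zariski open set of $\Ac^0$ \cite{Ath99,BB97}. Such $\Ac^0$ are called \emph{very generic}, and for them one writes $\Bc(n,k)$.

Extending the results in rank three of Falk and Randell \cite{FR87,FR00}, Saito and Yamagata \cite{SY26} proved that $\pi_p(M(\Bc(n,k)))\neq0$ for $2\le p\le n-k-1$ if $k\ge3$, and for $3\le p\le n-3$ if $k=2$. This decides the $K(\pi,1)$ problem for every pair except $(5,2)$, where they showed that Yoshinaga's obstruction vanishes. We prove that $\Bc(5,2)$ is in fact $K(\pi,1)$, and we remove the upper bound on $p$.

\begin{thm*}[Theorem~\ref{thm:very}]
The arrangement $\Bc(n,k)$ is $K(\pi,1)$ if and only if $k=1$, $n-k\le2$, or $(n,k)=(5,2)$. In all other cases $\pi_p(M(\Bc(n,k)))$ is infinitely generated for every $p\ge3$, and also for $p=2$ if $k\ge3$.
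\end{thm*}

Without very genericity the answer changes: as observed in \cite{SY26}, the Coxeter arrangement $H_3$ occurs for $(n,k)=(6,3)$. We show that for $k\le3$ there is exactly one further example, namely the arrangement $\Ec$ in $\Cb^3$ defined by
\begin{equation}\label{eq:E}
xyz\,(x^3+y^3+z^3-3xyz)(x^3-y^3)(y^3-z^3)(z^3-x^3)=0 .
\end{equation}

\begin{thm*}[Theorem~\ref{thm:all}]
Let $\Ac^0$ be any complex generic arrangement with $n-k\ge3$. For $k\in\{2,3\}$, the arrangement $\Bc(n,k,\Ac^0)$ is $K(\pi,1)$ if and only if either $(n,k)=(5,2)$, or $(n,k)=(6,3)$ and its essentialization is $H_3$ or $\Ec$. For $k\ge4$, it is not $K(\pi,1)$ when $n>k+2+15\binom{k+3}{6}$.
\end{thm*}

Two questions remain open. We do not determine whether $\pi_2(M(\Bc(n,2)))$ vanishes for $n\ge6$. For $k\ge4$, we do not classify the non-very generic $K(\pi,1)$ arrangements below the stated bound.

To treat $\Bc(5,2)$, we realize its projectivized complement as a fiber in the moduli space of six points in general position in $\Pb^2$, and show that this space is aspherical. The proof combines the period map of Matsumoto, Sasaki and Yoshida \cite{MSY92,Mat93} with the curvature argument that Allcock \cite{All00} applied to Enriques surfaces. For $\Ec$ we construct a two-dimensional complex from a Lyashko--Looijenga map, following an idea of Bessis \cite{Bes15}, and apply Gersten's weight test \cite{Ger87}, which Falk \cite{Fal95} introduced to arrangement theory. The non-vanishing results use degenerations to non-very generic arrangements, as in \cite{SY26}. From such a degeneration we extract a homotopy retract, which gives information in every degree and needs no real structure.

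Section~\ref{sec:criteria} collects the topological criteria, and Section~\ref{sec:MS} the combinatorics of Manin--Schechtman arrangements. In Section~\ref{sec:main} we reduce both theorems to four lemmas. The two asphericity lemmas are proved in Sections~\ref{sec:52} and~\ref{sec:E}, and the two degeneration lemmas in Section~\ref{sec:deg}.

\subsection*{Notation}
All arrangements are complex, and \cite{OT92} is our general reference. We put $[n]=\{1,\dots,n\}$ and $\zeta=e^{2\pi i/3}$, and abbreviate $\{a,b\}$ to $ab$. A space $M$ \emph{dominates} $Y$ if there are maps $Y\to M\to Y$ whose composite is a homotopy equivalence. This relation is transitive. We write $X(3,n)$ for the space of ordered $n$-tuples of points of $\Pb^2$, no three collinear, modulo projective equivalence.

\section{Homotopy retracts and curvature}\label{sec:criteria}
Let $Y_d$ be the complement of $d+1$ affine hyperplanes in general position in $\Cb^d$.

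\begin{lem}\label{lem:Y}
If $M$ dominates $Y_2$, then $\pi_p(M)\otimes\Qb$ has infinite dimension for every $p\ge2$. If $M$ dominates $Y_3$, then $\pi_p(M)$ is infinitely generated for every $p\ge3$.
\end{lem}
\begin{proof}
The group $\pi_p(Y_d)$ is a direct summand of $\pi_p(M)$. By \cite{Hat75}, $Y_d$ is homotopy equivalent to the $d$-skeleton of $(S^1)^{d+1}$. For $d\ge2$, the universal cover of this complex is the $d$-skeleton of the cubical tiling of $\Rb^{d+1}$, which is homotopy equivalent to an infinite wedge of $d$-spheres. By Hilton's theorem \cite{Hil55}, $\pi_p(Y_d)$ contains an infinite direct sum of copies of $\pi_p(S^{m(d-1)+1})$ for each $m\ge1$. For $d=2$, take $m=p-1$ to obtain copies of $\Zb$. For $d=3$, take $m=\lfloor(p-1)/2\rfloor$ to obtain copies of $\Zb$ or $\Zb/2$.
\end{proof}

\begin{lem}\label{lem:ball}
Let $\Ac$ be an affine arrangement, $B$ a closed ball, and $\Cc\subset\Ac$ the set of hyperplanes meeting $B$. If every non-empty intersection of members of $\Cc$ meets the interior of $B$, then $M(\Ac)$ dominates $M(\Cc)$.
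\end{lem}
\begin{proof}
Let $x$ lie outside the interior of $B$. Some interior point of $B$ lies on all members of $\Cc$ through $x$. Near $x$, the constant vector pointing from $x$ to this point is tangent to these hyperplanes and decreases the distance to the center of $B$. A partition of unity gives a vector field outside the interior of $B$ which is tangent to all members of $\Cc$ and decreases this distance at unit speed. Its flow deformation retracts $M(\Cc)$ onto $B\cap M(\Cc)=B\cap M(\Ac)$. The inclusion of this set in $M(\Cc)$ factors through $M(\Ac)$.
\end{proof}

The first part of the next proposition is Oka's observation (see \cite[Lemma~1.1]{Par93}). The second is a version of the simple triangle test \cite{FR87} and of the perturbation argument of \cite{SY26}.

\begin{prop}\label{prop:retract}
\leavevmode
\begin{enumerate}
\item $M(\Ac)$ dominates the complement of every localization of $\Ac$.
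\item Let $\Ac_s$, $s\in[0,1]$, be a path of essential central arrangements in $\Cb^{d+1}$ whose labelled intersection lattice is constant for $s>0$. Suppose that a line $X$ lies on exactly $d+1$ hyperplanes of $\Ac_0$, that any $d$ of them are independent, and that all $d+1$ become independent for $s>0$. Then $M(\Ac_1)$ dominates $Y_d$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), apply Lemma~\ref{lem:ball} to a small ball around a general point of the flat.

For (2), decone with respect to a hyperplane which does not contain $X$ at $s=0$. Then $X$ becomes a point, and we choose a closed ball around it which meets only the given $d+1$ hyperplanes. For small $s>0$ the ball still meets only these hyperplanes. They are now in general position, and their $d+1$ vertices lie in its interior. By Lemma~\ref{lem:ball}, the complement of the decone dominates $Y_d$, and hence so does $M(\Ac_s)$. Finally, $M(\Ac_s)\cong M(\Ac_1)$ by Randell's lattice-isotopy theorem \cite{Ran89}.
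\end{proof}

To prove asphericity we use the following two results.

\begin{thm}[Allcock \cite{All00}]\label{thm:Allcock}
Let $\Db$ be a Hermitian symmetric space of non-compact type. Let $\Hc$ be the union of a locally finite family of complete totally geodesic complex hypersurfaces, any two of which are orthogonal wherever they meet. Then $\Db\setminus\Hc$ is aspherical.
\end{thm}

\begin{thm}[Weight test \cite{Ger87}]\label{thm:weight}
Let $Z$ be a two-dimensional complex with triangular cells. Assign a non-negative angle to each corner, that is, to each edge of each vertex link. Suppose that the angles of every triangle have sum at most $\pi$, and that every cycle in every link has total angle at least $2\pi$. Then $Z$ is aspherical.
\end{thm}

\section{Combinatorics of Manin--Schechtman arrangements}\label{sec:MS}
\subsection{Definition and examples}
A generic arrangement $\Ac^0$ is given by linear forms $\alpha_1,\dots,\alpha_n$ on $\Cb^k$, $n>k$, any $k$ of which are independent. For $T\subset[n]$ with $|T|>k$, set
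\[
D_T=\Bigl\{t\in\Cb^n \Bigm| \bigcap_{i\in T}\alpha_i^{-1}(t_i)\neq\emptyset\Bigr\}.
\]
This is a subspace of codimension $|T|-k$. The arrangement $\Bc(n,k,\Ac^0)$ consists of the hyperplanes $D_I$ with $|I|=k+1$. It has rank $n-k$, and the equation of $D_I$ involves exactly the variables $t_i$ with $i\in I$.

Let $q_i$ be the image of the $i$-th basis vector in $\Cb^n/D_{[n]}\cong\Cb^{n-k}$. Any $n-k$ of the $q_i$ are independent, and $D_T/D_{[n]}$ is spanned by the $q_j$ with $j\notin T$. Every configuration of $n$ vectors in general position arises in this way \cite{Fal94}. In particular, for $n-k=3$ the projectivized essentialization consists of the lines $q_aq_b$ joining $n$ points of $\Pb^2$, no three of which are collinear.

\begin{ex}\label{ex:special}
The six fivefold axes of an icosahedron span the fifteen mirrors of $H_3$. Each of the ten threefold axes lies on three of these mirrors. The six points
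\[
(1:0:0),\ (0:1:0),\ (0:0:1),\ (1:1:1),\ (1:\zeta:\zeta^2),\ (1:\zeta^2:\zeta)
\]
are the vertices of two triangles of the Hesse configuration. They span the arrangement $\Ec$ of \eqref{eq:E}. We call these two configurations, with any labelling, \emph{special}.
\end{ex}

\subsection{Non-very generic intersections}
\begin{defi}
Let $k\ge3$ and $|T|=k+3$. A \emph{concurrence in $T$} is a set $ab|cd|ef$ of three disjoint pairs in $T$ such that
\[
\codim\,(D_{T\setminus ab}\cap D_{T\setminus cd}\cap D_{T\setminus ef})=2 .
\]
A \emph{quadrilateral set} is a family obtained from $\{123,145,246,356\}$ by a permutation of $[6]$.
\end{defi}

For $n=k+3$, a concurrence means that the lines $q_aq_b$, $q_cq_d$ and $q_eq_f$ have a common point. Joining lines which meet away from the $q_i$ have disjoint index pairs, so in this case the concurrences determine the intersection lattice.

We need two consequences of the description of the very generic lattice in \cite{Ath99}. A very generic arrangement has no concurrence, and the four hyperplanes of $\Bc(6,2)$ indexed by a quadrilateral set are independent. For arbitrary $\Ac^0$ we have the following restriction.

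\begin{lem}\label{lem:unique}
Let $k\ge3$, let $S\subset[n]$ have $k+2$ elements, and let $b,c,d,e,f\in S$ be distinct. There is at most one $a\notin S$ such that $ab|cd|ef$ is a concurrence in $S\cup\{a\}$.
\end{lem}
\begin{proof}
Put $\eta=S\setminus\{b,c,d,e,f\}$. Let $\ell_{ij}\subset\Cb^k$ be the common kernel of the $k-1$ forms indexed by $\eta\cup ij$, which is a line. Suppose that $a$ has the stated property, and put $T=S\cup\{a\}$. Choose $t\notin D_T$ on the three hyperplanes of the concurrence. Let $x_{ab}$ be the common point of the $\alpha_i^{-1}(t_i)$ with $i\in T\setminus ab$, and define $x_{cd}$ and $x_{ef}$ likewise.

These three points are distinct because $t\notin D_T$, and their differences span $\ell_{ab}$, $\ell_{cd}$ and $\ell_{ef}$. Hence $\ell_{ab}\subset\ell_{cd}+\ell_{ef}$. Since $\alpha_b$ does not vanish on $\ell_{cd}$, we obtain
\[
\ell_{ab}=(\ell_{cd}+\ell_{ef})\cap\ker\alpha_b .
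\]
The right-hand side does not involve $a$. If a second index $a'$ had the same property, the $k$ forms indexed by $\eta\cup\{a,a',b\}$ would vanish on this line, contrary to genericity.
\end{proof}

\subsection{Localization}
Let $\Ac^0_T$ be the subarrangement of $\Ac^0$ indexed by $T$.

\begin{lem}\label{lem:local}
If $|T|>k$, then $M(\Bc(n,k,\Ac^0))$ dominates $M(\Bc(|T|,k,\Ac^0_T))$.
\end{lem}
\begin{proof}
The hyperplanes containing $D_T$ are the $D_I$ with $I\subset T$. Their complement is the product of $M(\Bc(|T|,k,\Ac^0_T))$ and $\Cb^{n-|T|}$, so Proposition~\ref{prop:retract}(1) applies.
\end{proof}

\section{Main results}\label{sec:main}
\begin{thm}\label{thm:very}
Let $n>k\ge1$.
\begin{enumerate}
\item $\Bc(n,k)$ is $K(\pi,1)$ if and only if $k=1$, $n-k\le2$, or $(n,k)=(5,2)$.
\item If $k\ge3$ and $n-k\ge3$, then $\pi_p(M(\Bc(n,k)))\otimes\Qb$ has infinite dimension for every $p\ge2$.
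\item If $n\ge6$, then $\pi_p(M(\Bc(n,2)))$ is infinitely generated for every $p\ge3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:all}
Let $\Ac^0$ be any generic arrangement with $n-k\ge3$, and put $\Bc=\Bc(n,k,\Ac^0)$.
\begin{enumerate}
\item If $k=2$, then $\Bc$ is $K(\pi,1)$ if and only if $n=5$.
\item If $k=3$, then $\Bc$ is $K(\pi,1)$ if and only if $n=6$ and the essentialization of $\Bc$ is linearly equivalent to $H_3$ or $\Ec$.
\item If $k\ge4$ and $n>k+2+15\binom{k+3}{6}$, then $\Bc$ is not $K(\pi,1)$.
\end{enumerate}
In each of these non-$K(\pi,1)$ cases, $M(\Bc)$ satisfies the conclusion of Theorem~\ref{thm:very}(2) if $k\ge3$, and that of Theorem~\ref{thm:very}(3) if $k=2$.
\end{thm}

Both theorems follow from four lemmas, which are proved in the remaining sections.

\begin{lem}\label{lem:52}
$\Bc(5,2,\Ac^0)$ is $K(\pi,1)$ for every generic $\Ac^0$.
\end{lem}

\begin{lem}\label{lem:E}
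The arrangement $\Ec$ is $K(\pi,1)$.
\end{lem}

\begin{lem}\label{lem:deg}
For every generic $\Ac^0$, the space $M(\Bc(6,2,\Ac^0))$ dominates $Y_2$ or $Y_3$. If $k\ge3$ and $\Ac^0$ has no concurrence, then $M(\Bc(k+3,k,\Ac^0))$ dominates $Y_2$.
\end{lem}

\begin{lem}\label{lem:63}
The space $M(\Bc(6,3,\Ac^0))$ dominates $Y_2$ unless $(q_1,\dots,q_6)$ is special. Any two special configurations labelled by $[6]$ have a concurrence in common.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $k=2$ and $n=5$, apply Lemma~\ref{lem:52}. For $k=2$ and $n\ge6$, apply Lemmas~\ref{lem:local}, \ref{lem:deg} and~\ref{lem:Y}. The arrangement $H_3$ is $K(\pi,1)$ by \cite{Del72}, and so is $\Ec$ by Lemma~\ref{lem:E}. By Lemma~\ref{lem:Y}, it suffices to show that $M(\Bc)$ dominates $Y_2$ in the remaining cases.

For $(n,k)=(6,3)$ this is Lemma~\ref{lem:63}. Let $k=3$ and $n\ge7$. By Lemma~\ref{lem:unique}, the sets $[5]\cup\{6\}$ and $[5]\cup\{7\}$ have no common concurrence when $7$ is identified with $6$. By Lemma~\ref{lem:63}, one of the two associated configurations is not special, and the corresponding complement dominates $Y_2$. Now apply Lemma~\ref{lem:local}.

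Let $k\ge4$. We count the concurrences in all $(k+3)$-subsets $T$, each with one of its six indices $a$ marked. By Lemma~\ref{lem:unique}, a marked concurrence is determined by $T\setminus\{a\}$, the partner of $a$, and the other two pairs. Hence the total number of concurrences is at most
\[
\frac16\cdot15\binom{k+2}{5}\binom{n}{k+2}
=\frac{15\binom{k+3}{6}}{n-k-2}\binom{n}{k+3}<\binom{n}{k+3}.
\]
Thus some $T$ has no concurrence, and Lemmas~\ref{lem:local} and~\ref{lem:deg} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:very}]
The braid arrangement $\Bc(n,1)$ and all central arrangements of rank at most two are $K(\pi,1)$. The case $k=2$, $n\ge5$ is contained in Theorem~\ref{thm:all}. If $k\ge3$ and $n-k\ge3$, there is no concurrence, and the assertion follows from Lemmas~\ref{lem:local}, \ref{lem:deg} and~\ref{lem:Y}.
\end{proof}

\section{Asphericity of $\Bc(5,2)$}\label{sec:52}
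Let $U$ be the hyperbolic plane over $\Zb$, and consider the unimodular lattice
\[
L=U\oplus U\oplus\langle-1\rangle\oplus\langle-1\rangle
\]
of signature $(2,4)$. Let $\Db$ be one of the two components of
\[
\{[\omega]\in\Pb(L\otimes\Cb)\mid \omega\cdot\omega=0,\ \omega\cdot\overline\omega>0\}.
\]
It is a Hermitian symmetric space of non-compact type and of dimension four. Let $\Gamma$ be the group of isometries of $L$ which preserve $\Db$ and are congruent to the identity modulo $2$, taken modulo $\pm1$. A \emph{root} is a vector $r\in L$ with $r\cdot r=-1$. Its \emph{mirror} is $\Db_r=\{[\omega]\in\Db\mid\omega\cdot r=0\}$, and $\Hc$ denotes the union of all mirrors.

The mirror $\Db_r$ is the fixed locus of the reflection $x\mapsto x+2(x\cdot r)r$, which belongs to $\Gamma$. So it is a complete totally geodesic hypersurface. The mirrors form a locally finite family because $\Gamma$ acts properly discontinuously.

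By duality, a point of $X(3,6)$ gives six lines in general position. The minimal resolution of the double plane branched along them is a K3 surface. Let $h$ be the pull-back of the class of a line, and let $e_1,\dots,e_{15}$ be the exceptional classes. Their orthogonal complement in the second cohomology is $L$ with its form multiplied by $2$. The class of the holomorphic $2$-form defines the period map $X(3,6)\to\Db/\Gamma$.

\begin{thm}[Matsumoto--Sasaki--Yoshida \cite{MSY92}, Matsumoto \cite{Mat93}]\label{thm:MSY}
The period map extends to an isomorphism from the GIT quotient $(\Pb^2)^6/\!\!/\mathrm{SL}_3$, with the symmetric linearization, onto the Baily--Borel compactification of $\Db/\Gamma$.
\end{thm}

A summary with precise references is given in \cite[Section~2.3]{HLTY18}. The next lemma belongs to the same theory, and we include a proof of the form that we need.

\begin{lem}\label{lem:cover}
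The period map identifies $X(3,6)$ with $(\Db\setminus\Hc)/\Gamma$, and $\Gamma$ acts freely on $\Db\setminus\Hc$.
\end{lem}
\begin{proof}
Suppose that the period of a point of $X(3,6)$ is orthogonal to a root $r$. Then $r$ is an algebraic class of square $-2$ on the K3 surface, so $r$ or $-r$ is effective by Riemann--Roch. This is impossible, since $r$ is orthogonal to the ample class $mh-\sum e_i$, $m\gg0$. Thus the image of $\Hc$ lies in the complement of $X(3,6)$ in the GIT quotient. This complement is the union of twenty irreducible divisors, one for each triple of collinear points.

On the other hand, the equation $x_1x_2+x_3x_4=0$ has ten solutions modulo $2$, and each lifts to an isotropic or zero vector of $U\oplus U$. Adding a generator of either summand $\langle-1\rangle$ gives twenty roots which are distinct modulo $2$. Their mirrors are inequivalent under $\Gamma$. Hence each of the twenty divisors is the closure of the image of a mirror. Since $\Hc/\Gamma$ is closed in $\Db/\Gamma$, the first assertion follows.

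Let an isometry $g\equiv1\pmod 2$ fix $[\omega]\in\Db\setminus\Hc$. Then $g$ has finite order and $g^2\equiv1\pmod4$, so $g^2=1$ by Minkowski's lemma. The projections $(1\pm g)/2$ are integral, and they split $L$ into an orthogonal sum $L_+\oplus L_-$. Replacing $g$ by $-g$ if necessary, we may assume that $\omega\in L_+\otimes\Cb$. Then $L_-$ is negative definite and unimodular of rank at most four, so it is a sum of copies of $\langle-1\rangle$. As $[\omega]$ lies on no mirror, $L_-=0$ and $g=1$.
\end{proof}

\begin{prop}\label{prop:X36}
The space $X(3,6)$ is aspherical.
\end{prop}
\begin{proof}
Suppose that $[\omega]\in\Db_r\cap\Db_{r'}$ with $r'\neq\pm r$. Both roots lie in the orthogonal complement of $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$, which is negative definite. The Cauchy--Schwarz inequality gives $|r\cdot r'|<1$, so $r\cdot r'=0$. Thus $r$ and $r'$ induce distinct commuting unitary reflections of the tangent space at $[\omega]$, and the two mirrors are orthogonal. By Theorem~\ref{thm:Allcock}, $\Db\setminus\Hc$ is aspherical. It is a covering space of $X(3,6)$ by Lemma~\ref{lem:cover}.
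\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:52}]
Normalize the first four points to be the standard projective frame. Then $X(3,5)$ is the space of ordered pairs of distinct points of $\Cb\setminus\{0,1\}$, which is aspherical \cite{FN62}. The fiber of the forgetful map $X(3,6)\to X(3,5)$ over $(q_1,\dots,q_5)$ is the complement $F$ of the ten lines $q_aq_b$, and $M(\Bc(5,2,\Ac^0))\simeq\Cb^\times\times F$.

Since $[5]$ does not contain three disjoint pairs, the ten lines have only double points away from the $q_i$. Blow up the five sections $q_i$ of $X(3,5)\times\Pb^2$. Then $X(3,6)$ is the complement of a relative simple normal crossing divisor in a smooth proper family over $X(3,5)$. By Ehresmann's theorem, the forgetful map is a fiber bundle. The exact sequence
\[
\pi_{p+1}(X(3,5))\longrightarrow\pi_p(F)\longrightarrow\pi_p(X(3,6))
\]
and Proposition~\ref{prop:X36} give $\pi_p(F)=0$ for all $p\ge2$.
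\end{proof}

\begin{rem}
The Poincar\'e polynomial of $\Bc(5,2)$ is $(1+t)(1+9t+21t^2)$, which has non-real roots. So this $K(\pi,1)$ arrangement is neither free nor supersolvable.
\end{rem}

\section{Asphericity of $\Ec$}\label{sec:E}
\subsection{A branched covering}
The polynomials
\[
u=x^3+y^3+z^3,\qquad v=xyz,\qquad w=x^3y^3+y^3z^3+z^3x^3-\tfrac1{12}u^2
\]
are basic invariants of the reflection group $G(3,3,3)$. Its mirrors are the nine planes given by the last three factors of \eqref{eq:E}. The formula for the discriminant of a cubic gives
\[
-\tfrac14(x^3-y^3)^2(y^3-z^3)^2(z^3-x^3)^2=w^3+g_2w+g_3,
\]
where
\[
g_2=-\frac{u(u^3+216v^3)}{48},\qquad g_3=-\frac{u^6-540u^3v^3-5832v^6}{864}.
\]
These polynomials satisfy
\begin{equation}\label{eq:disc}
4g_2^3+27g_3^2=-\tfrac1{16}\,v^3(u^3-27v^3)^3 .
\end{equation}
Put $N_0=\{(u,v,w)\in\Cb^3\mid w^3+g_2w+g_3\ne0\}$. Let $E_1,E_2,E_3,E_4\subset N_0$ be the divisors
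\[
v=0,\qquad u=3v,\qquad u=3\zeta v,\qquad u=3\zeta^2v,
\]
in this order. Then $M(\Ec)$ is an unramified covering of $N=N_0\setminus(E_1\cup E_2)$, and we must show that $N$ is aspherical.

The only common zero of $g_2$ and $g_3$ is the origin, so $(g_2,g_3)\colon\Cb^2\to\Cb^2$ is a finite map of degree $24$. By \eqref{eq:disc}, it has ramification index three along the four lines over the discriminant. It is unramified elsewhere, because its Jacobian has degree eight. The corresponding subgroup of the braid group $\mathrm{Br}_3=\langle\sigma_1,\sigma_2\rangle$ has index $24$ and contains all conjugates of $\sigma_1^3$. The quotient of $\mathrm{Br}_3$ by these conjugates is the group $G=\mathrm{SL}_2(\Fb_3)$ of order $24$ \cite{Cox59}, with
\[
\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
Hence the covering is Galois with group $G$.

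Let $\rho_1,\rho_2,\rho_3$ be the roots of $\rho^3+g_2\rho+g_3$, and define
\[
\Phi\colon N_0\to\Sym^3\Cb^\times,\qquad (u,v,w)\mapsto\{w-\rho_1,\,w-\rho_2,\,w-\rho_3\}.
\]
Since $w$ is the barycenter of this triple, $\Phi$ is a restriction of $(g_2,g_3)\times\mathrm{id}$ in suitable coordinates. So $\Phi$ is a Galois covering with group $G$, branched over the triples with a repeated point. Its ramification divisors are $E_1,\dots,E_4$. Their inertia groups run through the conjugates of $\langle\sigma_1\rangle$. There are four of these conjugates, so distinct $E_j$ have distinct inertia groups.

\subsection{A two-dimensional model}
\begin{prop}\label{prop:model}
The universal cover $\widetilde N$ of $N$ is homotopy equivalent to a two-dimensional complex $Z$ with triangular cells, each of whose edges has a \emph{type} in $\{1,2,3,4\}$. The link $\Lambda$ of each vertex carries a type-preserving action of $\Zb^2$ with the following properties.
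\begin{enumerate}
\item The stabilizer of a vertex of $\Lambda$ of type $1,2,3,4$ is $\Zb\times0$, $0\times\Zb$, $0$, $0$, respectively.
\item The quotient graph $\Theta=\Lambda/\Zb^2$ is bipartite, without multiple edges or $4$-cycles. Each of its vertices has exactly three neighbors, one of each of the other three types.
\end{enumerate}
\end{prop}
\begin{proof}
Let $W$ be the group acting on $\Cb^3$ generated by the permutations of the coordinates and the translations by $2\pi i\,m$, where $m\in\Zb^3$ and $\sum m_j=0$. The exponential map induces an unramified covering $\Cb^3/W\to\Sym^3\Cb^\times$. Let $N'\subset N_0'$ be the pull-backs of $N\subset N_0$ to $\Cb^3/W$. On imaginary parts modulo $\Rb(1,1,1)$, the group $W$ acts as the reflection group of an equilateral triangle $\Delta$. We obtain maps
\[
\widetilde N\longrightarrow N'\longrightarrow\Cb^3/W\longrightarrow\Delta .
\]
Let $\tau$ be a vertex of $\Delta$, an edge of $\Delta$, or $\Delta$ itself. Denote by $\widetilde N_\tau$ and $N'_\tau$ the preimages of the open star of $\tau$.

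The preimage of this star in $\Cb^3/W$ is $C_\tau/W_\tau$. Here $W_\tau$ is the pointwise stabilizer of $\tau$, of order $6$, $2$ or $1$, and $C_\tau\subset\Cb^3$ is the convex open set lying over the star of $\tau$ in the triangular tiling. The branch locus in $C_\tau/W_\tau$ is the image of the mirrors of $W_\tau$. Choose a point $p_\tau\in C_\tau$ fixed by $W_\tau$. Radial contraction of $C_\tau$ onto a small ball around $p_\tau$ is an equivariant isotopy preserving these mirrors. It therefore lifts to the branched covering $N_0'$, where it preserves the preimage of each $E_j$. Consequently, each component of $N'_\tau$ is homotopy equivalent to the complement of $E_1\cup E_2$ in a small ball around a point of $N_0$ over $\exp(p_\tau)$. There are three cases.
\begin{itemize}
\item If $\tau$ is a vertex, there is a single such point, and it satisfies $u=v=0$. So $N'_\tau$ is a $K(\Zb^2,1)$.
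\item If $\tau$ is an edge, each such point lies on exactly one $E_j$. We call $j$ the type of the component. It is a $K(\Zb,1)$ if $j\in\{1,2\}$, and it is contractible otherwise.
\item If $\tau=\Delta$, every component is contractible.
\end{itemize}
These fundamental groups have bases consisting of meridians of $E_1$ and $E_2$. The winding numbers of $v$ and $u-3v$ show that they inject into $\pi_1(N)$. Hence every component of every $\widetilde N_\tau$ is contractible.

The three sets $\widetilde N_\nu$, with $\nu$ a vertex of $\Delta$, form an open cover of $\widetilde N$ whose intersections are the $\widetilde N_\tau$. Let $Z$ have one copy of $\tau$ for each component of $\widetilde N_\tau$, glued according to inclusions. Then $\widetilde N\simeq Z$ by \cite[Propositions~4G.1 and~4G.2]{Hat02}, and the edges of $Z$ inherit types.

A vertex of $Z$ is a copy of the universal cover of some $N'_\nu$. The deck group $\Zb^2$ acts on its link $\Lambda$, and (1) follows from the list above. The edges of $\Theta$ are the components of $N'_\Delta$. Its vertices are the components of $N'_\tau$ for the two edges $\tau$ containing $\nu$.

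The complement of the branch locus in $C_\nu/W_\nu$ has fundamental group $\mathrm{Br}_3$, in which the stars of these two edges give the subgroups $\langle\sigma_1\rangle$ and $\langle\sigma_2\rangle$. So $\Theta$ has one edge for each $g\in G$, joining the cosets $g\langle\sigma_1\rangle$ and $g\langle\sigma_2\rangle$. These cosets correspond to the first and the second column of $g$. Thus $\Theta$ is the bipartite graph on two copies of $\Fb_3^2\setminus\{0\}$ in which $\xi$ is joined to $\xi'$ when $\det(\xi,\xi')=1$.

For $\xi_1\ne\xi_2$, the equations $\det(\xi_1,\xi')=\det(\xi_2,\xi')=1$ have at most one solution, so $\Theta$ has no $4$-cycle. The stabilizer in $G$ of a vertex of type $j$ is the inertia group of $E_j$. Hence two vertices have the same type exactly when their vectors are proportional. The three neighbors of a vector span the other three lines of $\Fb_3^2$, which proves (2).
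\end{proof}

\subsection{Proof of Lemma~\ref{lem:E}}
By Proposition~\ref{prop:model}(2), the sides of a triangle of $Z$ have three different types. Give a corner the angle $\pi/2$ if its sides have types $\{1,2\}$ or $\{3,4\}$, and the angle $\pi/4$ otherwise. Every triangle then has angle sum $\pi$.

We check that every cycle in a link $\Lambda$ has total angle at least $2\pi$. Since $\Lambda$ is bipartite and all angles are at least $\pi/4$, only the lengths $2$, $4$ and $6$ need attention. We use two consequences of Proposition~\ref{prop:model}:
\begin{itemize}
\item[(a)] the stabilizers of two vertices of different types intersect trivially;
\item[(b)] distinct neighbors of a vertex of type $3$ or $4$ have different types.
\end{itemize}

\emph{Length two.} Two edges with the same endpoints have the same image in $\Theta$. They differ by an element of $\Zb^2$ fixing both endpoints, so they coincide by (a).

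\emph{Length four.} Let $x_1x_2x_3x_4$ be a cycle. Since $\Theta$ has no $4$-cycle, two opposite vertices, say $x_1$ and $x_3$, have the same image. The edges $x_2x_1$ and $x_2x_3$ then have the same image, so some non-zero $\gamma_2\in\Zb^2$ fixes $x_2$ and carries $x_1$ to $x_3$. There is a similar element $\gamma_4$ for $x_4$. In particular, $x_2$ and $x_4$ have types in $\{1,2\}$.

If $x_1$ had type $3$ or $4$, its stabilizer would be trivial, and so $\gamma_2=\gamma_4$. This element would fix $x_2$ and $x_4$, which have different types by (b), contrary to (a). Hence all four vertices have types in $\{1,2\}$, and the total angle is $2\pi$.

\emph{Length six.} The edges of angle $\pi/4$ are those which pass between the types $\{1,2\}$ and the types $\{3,4\}$. A cycle contains an even number of them. If there are at most four, the total angle is at least $2\pi$. If there are six, the cycle has three vertices with types in $\{1,2\}$, any two of which have a common neighbor of type $3$ or $4$. This contradicts (b).

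By Theorem~\ref{thm:weight}, $Z$ is aspherical. Hence so are $N$ and $M(\Ec)$.\qed

\section{Degeneration to non-very generic arrangements}\label{sec:deg}
We repeatedly use the following elementary fact. In a connected complex manifold, any point can be joined to any point outside a given hypersurface by a path which avoids the hypersurface except possibly at its starting point.

\subsection{Proof of Lemma~\ref{lem:deg}}
Let $(n,k)=(6,2)$. For $t\notin D_{[6]}$, consider the points lying on at least three of the lines $\alpha_i^{-1}(t_i)$, and let $\Tb(t)$ be the family of their index sets. Two members share at most one index. So $\Tb(t)$ is one of the following: a single $5$-set; a $4$-set together with at most one triple; at most three triples; or a quadrilateral set. In the first three cases,
\begin{equation}\label{eq:small}
\sum_{T\in\Tb(t)}(|T|-2)\le3 .
\end{equation}

Suppose first that the four hyperplanes indexed by some quadrilateral set are dependent. Any three of them are independent, since each involves a variable absent from the other two. So their intersection $X$ has codimension three and contains a point $t\notin D_{[6]}$. A $5$-set contains at most two of the four triples, and a $4$-set at most one. Hence $\Tb(t)$ is the quadrilateral set itself, and no further hyperplane contains $X$. The complement of the localization at $X$ is homotopy equivalent to $\Cb^\times\times Y_2$, and Proposition~\ref{prop:retract}(1) applies. This case does occur: take the directions of the six lines joining four general points of $\Cb^2$.

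Suppose next that no quadrilateral set is dependent. This condition defines the complement of a hypersurface in the space of generic arrangements. A set of hyperplanes $D_I$ has rank less than four exactly when they have a common point $t\notin D_{[6]}$. By the list above, this happens exactly when there is a family satisfying the inequality \eqref{eq:small} such that each of the triples $I$ lies in a member of the family. This description does not involve $\Ac^0$, so the intersection lattice is constant in the present case. Join $\Ac^0$ to an arrangement of the first kind. Proposition~\ref{prop:retract}(2), applied to the essentializations with $d=3$, shows that the complement dominates $Y_3$.

Finally, let $n=k+3\ge6$. Choose three lines through a point $x\in\Pb^2$, two general points on each of them, and $n-6$ further general points. Exactly three joining lines pass through $x$. The configurations without a concurrence form the complement of a hypersurface in $X(3,n)$, and they all have the same lattice. Proposition~\ref{prop:retract}(2) with $d=2$ completes the proof.\qed

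\subsection{Proof of Lemma~\ref{lem:63}}
The possible sets of concurrences of six points were classified by partitions of six by Saito and Settepanella \cite{SS22}. We also need to know how these strata degenerate. For this we use the classical invariants of six points (see \cite{DO88}), which we derive directly.

Take $q_1,q_2,q_3$ to be the coordinate points, and let $A=(a_{ij})$ have the columns $q_4,q_5,q_6$. Write
\[
\delta=\det A=m_1+m_2+m_3-m_1'-m_2'-m_3',
\]
where the $m_i$ and $m'_j$ are the monomials of the even and the odd permutations. If the first row and column are scaled to consist of ones, then $m=(a_{22}a_{33},a_{23},a_{32})$ and $m'=(a_{23}a_{32},a_{22},a_{33})$. The nine differences $m_i-m'_j$ are the products of the entries of $A$ with their cofactors. It follows that
\begin{equation}\label{eq:X36}
X(3,6)\cong\{[m:m']\in\Pb^5\mid m_1m_2m_3=m_1'm_2'm_3',\ \ \delta\neq0,\ \ m_i\ne m'_j\text{ for all }i,j\}.
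\end{equation}
Note that the conditions on the right force all six coordinates to be non-zero.

By Ceva's theorem, $14|25|36$ is a concurrence if and only if $a_{12}a_{23}a_{31}=a_{13}a_{21}a_{32}$. The lines $q_1q_2$ and $q_3q_4$ meet at $(a_{11}:a_{21}:0)$, so $12|34|56$ is a concurrence if and only if $\delta=a_{31}(a_{12}a_{23}-a_{13}a_{22})$. Permuting rows and columns, we find that the fifteen possible concurrences are given by the fifteen equations $b_i=b_j$, where
\[
b=(m_1,\ m_2,\ m_3,\ m_1'+\delta,\ m_2'+\delta,\ m_3'+\delta).
\]
They are therefore recorded by the partition of the coordinates of $b$ into blocks of equal value.

The linear map $(m,m')\mapsto b$ is invertible, since $b_4+b_5+b_6-b_1-b_2-b_3=2\delta$. The ten inequalities in \eqref{eq:X36} say that $b$ lies in
\[
\Omega=\Bigl\{b\in\Cb^6\Bigm|\sum_{i\in J}b_i\neq\sum_{i\notin J}b_i\ \text{ whenever }|J|=3\Bigr\}.
\]
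For any $b\in\Omega$, the vector $b+\lambda(1,\dots,1)$ comes from a configuration exactly when
\[
\prod_i(m_i+\lambda)=\prod_j(m'_j+\lambda).
\]
This is a quadratic equation in $\lambda$ with leading coefficient $\delta\ne0$. Thus $b$, up to scaling and translation, determines at most two configurations. By the continuity of roots, every path in $\Omega$ lifts to $X(3,6)$ with any prescribed initial configuration.

If all blocks of $b$ have even size, then $b\notin\Omega$. So a configuration whose partition has at least three blocks has a singleton block $\{i\}$. Consider the linear space of vectors which are constant on the blocks. It contains the $i$-th basis vector, which lies in $\Omega$. Join $b$ to this vector by a path in $\Omega$ along which the partition is unchanged until the endpoint, and lift the path. The lattice is constant until the endpoint, where a new concurrence appears. Exactly three joining lines pass through the corresponding point, since $[6]$ does not contain four disjoint pairs. By Proposition~\ref{prop:retract}(2), the complement dominates $Y_2$.

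The remaining partitions have two blocks, of sizes $5+1$ or $3+3$. They correspond to the configurations whose sets of concurrences are maximal under inclusion, and they give ten and six concurrences, respectively. In particular, both classes are preserved by relabelling. We claim that they consist exactly of the special configurations.

There are at most $6\cdot2=12$ labelled configurations of type $5+1$. The icosahedral configuration has ten concurrences, so it is of this type. Its group of projective symmetries is a finite subgroup of $\mathrm{PGL}_3(\Rb)$ containing the icosahedral group, and hence has order $60$. Its $720/60=12$ inequivalent labellings exhaust the type.

There are at most $10\cdot2=20$ labelled configurations of type $3+3$. The equations $b_1=b_2=b_3$ and $b_4=b_5=b_6$ give the two matrices $A=(\zeta^{\pm(i-1)(j-1)})$. These are two inequivalent labellings of the second configuration of Example~\ref{ex:special}. Their concurrences are the six matchings of $\{1,2,3\}$ with $\{4,5,6\}$. Relabelling gives two configurations for each of the ten splittings of $[6]$ into triples, and these exhaust the type. This proves the claim.

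Finally, consider two partitions of six elements into two blocks each. The first has a block with at least three elements, and two of these lie in one block of the second. So any two special configurations have a concurrence in common.\qed

\end{document}
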